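# The Koszul grading and the Frobenius structure of a restricted enveloping algebra: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riche proved that, in large characteristic, the restricted enveloping algebra of a semisimple Lie algebra has a Koszul grading. In a second paper he showed, by geometric methods, that the grading can be chosen compatible with the antipode and with the Frobenius structure, with an explicit shift on each block. We give a short algebraic proof of the second theorem. The compatibility follows from two elementary lemmas on graded algebras, and the shift is read off from the degree of a Cartan determinant.

## 1. Introduction

Let $G$ be a connected, simply connected semisimple group over an algebraically closed field $k$ of characteristic $p>h$, where $h$ is the Coxeter number. In particular $p$ is odd. Let $u$ be the restricted enveloping algebra of $\mathfrak g=\operatorname{Lie}G$. Let $\Phi$ be its antipode, the anti-involution with $\Phi(x)=-x$ for $x\in\mathfrak g$.

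Fix a maximal torus $T$, with weight lattice $X$, roots $R$ and Weyl group $W$. Fix a positive system with half sum $\rho$, and write $w\bullet\lambda=w(\lambda+\rho)-\rho$. For $\lambda\in X$, let $u^\lambda$ be the direct factor of $u$ with generalized Harish-Chandra character $\lambda$. It depends only on the class $W\bullet\lambda+pX$, and $\Phi(u^\lambda)=u^{-\lambda-2\rho}$. Put
$$N_\lambda=\#\{\alpha\in R:\ p\nmid\langle\lambda+\rho,\alpha^\vee\rangle\}.$$
This number also depends only on the class of $\lambda$. If the stabilizer of $\lambda$ in the affine Weyl group is the Weyl group of a parabolic subgroup $\mathsf P$, then the roots not counted are those of its Levi factor, so $N_\lambda=2\dim G/\mathsf P$. Thus $N_\lambda$ is the shift appearing in [R2].

For a $u$-module $V$, let $V^\vee$ be the dual space with action $(af)(v)=f(\Phi(a)v)$. For graded modules we put $(V^\vee)_i=(V_{-i})^*$ and $V\langle d\rangle_i=V_{i-d}$.

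**Theorem 1** (Riche [R2]). *For $p\gg0$ there is a Koszul grading on $u$ such that*

1. *$\Phi:u\to u^{\rm op}$ is an isomorphism of graded algebras;*
2. *for every $\lambda\in X$ there is an isomorphism of graded left $u^\lambda$-modules*
$$u^\lambda\cong(u^{-\lambda-2\rho})^\vee\langle N_\lambda\rangle .$$

### Previous results

Theorem 1 answers a question of Soergel about the following earlier result. It is due to Andersen, Jantzen and Soergel [AJS] for regular blocks, and to Riche [R1, Theorems 9.5.1 and 10.3.1] in general.

**(K)** *For $p\gg0$, each $u^\lambda$ admits a Koszul grading.*

The proof of Theorem 1 in [R2] is the only one I know. It builds on (K) and on the geometric construction behind it: localization in positive characteristic, equivariant splitting bundles, and linear Koszul duality for dg-sheaves. It shows that linear Koszul duality commutes with homological duality, follows graded lifts of projective modules through these equivalences, and then treats the singular blocks.

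Later, Abe and Kaneda [AbK, §2.5] showed that for $p\gg0$ the indecomposable projective $u^\lambda$-modules have Loewy length $N_\lambda+1$, which is the numerical content of (2). They use graded translation functors and the regular case, due to Andersen and Kaneda [AnK].

### What is new

We prove the following statement, which makes no assumption on the origin of the grading.

**Theorem 2.** *Let $p>h$, and suppose that $u^\lambda$ admits a Koszul grading. Then $u^\lambda$ and $u^{-\lambda-2\rho}$ have Koszul gradings, equal if the two blocks coincide, which correspond under $\Phi$. For any such gradings,*
$$u^\lambda\cong(u^{-\lambda-2\rho})^\vee\langle N_\lambda\rangle$$
*as graded left $u^\lambda$-modules, and even as graded bimodules.*

Applying Theorem 2 to each $\Phi$-orbit of blocks gives Theorem 1, for every $p>h$ for which the conclusion of (K) holds. This includes, block by block, all the primes covered in [R2].

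Like [R2], we take (K) as the starting point and do not reprove it. Unlike [R2], we use only its statement, and neither the construction of the grading nor the description of the Koszul dual. No result of [R2], [AbK] or [AnK] is used. The proof needs no geometry and no translation functors, and it treats regular and singular blocks together.

## 2. Classical facts

A grading $A=\bigoplus_{i\ge0}A_i$ of a finite-dimensional algebra is *Koszul* if $A_0$ is semisimple and has a *linear* resolution, that is, a graded projective resolution whose $m$-th term is generated in degree $m$. Then $A$ is generated by $A_1$ over $A_0$ [BGS, §2.3]. Hence the radical $J$ of $A$ satisfies $J^i=A_{\ge i}$.

A $G_1T$-module is a finite-dimensional $X$-graded $u$-module $V$ such that $\operatorname{Lie}T$ acts on $V_\mu$ by the differential of $\mu$. Its character is $\operatorname{ch}V=\sum_\mu(\dim V_\mu)e^\mu$. For $\mu\in X$, let $Z(\mu)$ be the baby Verma module of highest weight $\mu$, let $L(\mu)$ be its simple head, and let $P(\mu)$ be the projective cover of $L(\mu)$. Adding $\gamma\in pX$ to $\mu$ shifts the weights of these modules by $\gamma$.

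We use three classical facts. None of them requires $p$ to be large.

**(F1)** The algebra $u$ is symmetric [S]: it has a linear form $\sigma$ such that $(a,b)\mapsto\sigma(ab)$ is symmetric and nondegenerate. We call such a form *symmetrizing*. Each $u^\lambda$ is indecomposable as an algebra [J, II.9.22].

**(F2)** [J, II.9 and II.11] The radical of a $G_1T$-module is its radical over $u$. The $L(\mu)$, for $\mu\in X/pX$, represent the simple $u$-modules without repetition, and the $P(\mu)$ are their projective covers over $u$. By Curtis's theorem, $\operatorname{ch}L(\mu)\in e^{p\nu}\,\mathbb Z[X]^W$ for some $\nu\in X$. Finally, there is the reciprocity formula
$$\operatorname{ch}P(\mu)=\sum_\nu[Z(\nu):L(\mu)]\operatorname{ch}Z(\nu).$$

**(F3)** (Friedlander–Parshall [FP]; see also the spectral sequence in [J, I.9.20].) For $G_1T$-modules $V,V'$, the space $\operatorname{Ext}^*_u(V,V')$ is a finitely generated graded module over the polynomial ring $S(\mathfrak g^{*(1)})$, compatibly with the action of $T$. The variables have cohomological degree $2$. Their weights are $p\alpha$ for $\alpha\in R$, and $0$ with multiplicity $r=\dim T$.

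## 3. Two lemmas on graded algebras

The first lemma rests on the familiar fact that two involutions whose product has odd order are conjugate. It is in the spirit of Taft's invariant Wedderburn factors [Ta].

**Lemma 3.** *Let $A$ be a finite-dimensional Koszul $k$-algebra with a $k$-linear anti-involution $\Phi$. There is an automorphism $g$ of $A$ such that $\Phi$ preserves the Koszul grading $A=\bigoplus_i g(A_i)$.*

*Proof.* The map $\Phi$ preserves each $J^i=A_{\ge i}$. So it induces a degree-preserving anti-involution $\Phi_0$ of $\bigoplus_i J^i/J^{i+1}=A$. The automorphism $v=\Phi\Phi_0$ acts trivially on each $J^i/J^{i+1}$. Hence $v^q-1=(v-1)^q=0$ for some power $q$ of $p$.

As $q$ is odd, we may put $g=v^{(q+1)/2}$, so that $g^2=v$. From $\Phi_0v\Phi_0=v^{-1}$ we get $\Phi_0g^{-1}=g\Phi_0$. Therefore
$$g\Phi_0g^{-1}=g^2\Phi_0=\Phi,$$
and $\Phi$ preserves each $g(A_i)$. ∎

The second lemma is a version, for symmetric algebras, of a known property of graded self-injective algebras; compare [M].

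**Lemma 4.** *Let $A=A_0\oplus\dots\oplus A_d$ be a graded algebra with $A_0$ semisimple and $A_d\ne0$. Suppose that $A$ is symmetric and indecomposable as an ungraded algebra. Then $A$ has a symmetrizing form $\tau$ which vanishes on $A_i$ for $i\neq d$. Moreover, $J^dP\cong P/JP$ for every indecomposable projective module $P$, provided $J^d=A_d$ (as holds when $A$ is Koszul).*

*Proof.* Let $\sigma$ be a symmetrizing form. Let $\tau$ agree with $\sigma$ on $A_d$ and vanish on the other $A_i$. Then $\tau(ab)=\tau(ba)$, as one checks on homogeneous elements. Write $\tau(a)=\sigma(za)$ with $z\in A$. Since $\sigma(zab)=\sigma(zba)=\sigma(azb)$ for all $a,b$, the element $z$ is central.

The centre of $A$ is local, so $z$ is nilpotent or invertible. If $z$ is nilpotent, then $z\in J=A_{>0}$, so $zA_d=0$ and $\sigma(A_d)=\tau(A_d)=0$. This is impossible, because $A_d$ is a nonzero ideal. So $z$ is invertible and $\tau$ is symmetrizing.

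The left socle of $A$ is the orthogonal of $J$ with respect to $\tau$, which is $A_d$. If $J^d=A_d$, it follows that $J^dP=\operatorname{soc}P$. Finally $\operatorname{soc}P\cong P/JP$, because $A$ is symmetric. ∎

These lemmas reduce Theorem 2 to the computation of one number.

**Proposition 5.** *The top degree of any Koszul grading on $u^\lambda$ is $N_\lambda$.*

*Proof of Theorem 2, assuming Proposition 5.* Put $A=u^\lambda$ and $A'=\Phi(A)=u^{-\lambda-2\rho}$. If $A'\ne A$, transport a Koszul grading from $A$ to $A'$ by $\Phi$. The result is Koszul, since the opposite of a Koszul algebra is Koszul [BGS, §2.2]. If $A'=A$, use Lemma 3.

Now take any Koszul gradings which correspond under $\Phi$. By (F1), Lemma 4 applies to $A$. Define
$$\theta:A\to(A')^\vee,\qquad\theta(a)(b)=\tau(\Phi(b)a).$$
This map is bijective because $\tau$ is nondegenerate. For $c\in A$ we have
$$\theta(ca)(b)=\theta(a)(\Phi(c)b),\qquad\theta(ac)(b)=\theta(a)(b\,\Phi(c)),$$
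so $\theta$ is a map of bimodules. It sends $A_i$ to $(A'_{d-i})^*$. So it is a graded isomorphism $A\cong(A')^\vee\langle d\rangle$, and $d=N_\lambda$ by Proposition 5. ∎

We prove Proposition 5 by computing the degree of the graded Cartan determinant $F(t)$. By (F3), we will know which irreducible factors $F(t)$ can have. The ungraded determinant $F(1)$ will tell us how many there are. We start with the ungraded computation, which does not use Koszulity.

## 4. The determinant of the decomposition matrix

Let $A=u^\lambda$ and $Y=\mathbb ZR$. Since $p>h$, the order of $X/Y$ is prime to $p$, so $X=Y+pX$ and $Y\cap pX=pY$. We may therefore assume $\lambda\in Y$. Put
$$\Omega=W\bullet\lambda+pY=(W\bullet\lambda+pX)\cap Y.$$
Let $\mathcal C$ be the category of $G_1T$-modules which belong to the block $A$ and have all their weights in $Y$. Its simple objects are the $L(\mu)$ with $\mu\in\Omega$, and it contains the corresponding $Z(\mu)$ and $P(\mu)$.

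Choose representatives $\mu_1,\dots,\mu_n$ of $\Omega$ modulo $pY$, and write $L_i,Z_i,P_i$ for the modules attached to $\mu_i$. Then $L_1,\dots,L_n$ are the simple $A$-modules. For $\alpha\in R$ put
$$m_\alpha=\tfrac12\,\#\{i:\ p\nmid\langle\mu_i+\rho,\alpha^\vee\rangle\}.$$
Counting the pairs $(i,\alpha)$ in two ways gives
$$\sum_{\alpha\in R}2m_\alpha=nN_\lambda.\tag{1}$$

We work over the Laurent polynomial ring $\Lambda=\mathbb Z[pY]$, and write $x_\alpha=e^{p\alpha}$. Every root belongs to a basis of $Y$. Hence the elements $1-x_\alpha$, for $\alpha>0$, are pairwise non-associate primes of $\Lambda$.

The characters of the objects of $\mathcal C$ span a free $\Lambda$-module with basis $\operatorname{ch}L_1,\dots,\operatorname{ch}L_n$. Define the matrix $D$ over $\Lambda$ by
$$\operatorname{ch}Z_i=\sum_jD_{ij}\operatorname{ch}L_j .$$
We compute its determinant one root at a time, as in the classical computation of the Jacobian of a reflection group.

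**Lemma 6.** *Up to a unit of $\Lambda$, we have $\det D=\prod_{\alpha>0}(1-x_\alpha)^{m_\alpha}$.*

*Proof.* **Step 1: the possible factors.** Put
$$\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}),\qquad\delta=\prod_{\alpha>0}(1-x_{-\alpha}),\qquad f_j=\Delta\operatorname{ch}L_j .$$
Let $M\subset\mathbb Z[X]$ be the span of the $e^{\mu+\rho}$ with $\mu\in\Omega$. It is a $W$-stable direct summand of the free $\Lambda$-module $\mathbb Z[X]$, with basis $e^{\mu_1+\rho},\dots,e^{\mu_n+\rho}$.

By the PBW theorem, $\Delta\operatorname{ch}Z_i=\delta e^{\mu_i+\rho}$. In other words,
$$\delta e^{\mu_i+\rho}=\sum_jD_{ij}f_j .$$
The left-hand sides are linearly independent, so $\det D\neq0$. By Cramer's rule $(\det D)f_j\in M$, and therefore $f_j\in M$. Writing $f_j=\sum_iB_{ji}e^{\mu_i+\rho}$, we obtain
$$DB=\delta I.\tag{2}$$
So $\det D$ divides $\delta^n$, and it remains to find the exponent of each $1-x_\alpha$.

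By (F2), for each $j$ there is $\nu\in X$ such that
$$wf_j=\operatorname{sgn}(w)\,e^{p(w\nu-\nu)}f_j\qquad(w\in W).\tag{3}$$
Thus $W$ preserves both $M$ and its submodule $\sum_j\Lambda f_j$. It follows that $\det B$ is $W$-invariant up to units, and by (2) so is $\det D$. Since also $m_{w\alpha}=m_\alpha$, it suffices to treat a simple root $\alpha$.

**Step 2: the exponent is a rank.** The localization of $\Lambda$ at the prime $1-x_\alpha$ is a discrete valuation ring with uniformizer $\delta$. Its residue field $\kappa$ has characteristic $0$. By (2), the Smith normal form of $B$ over this ring has diagonal entries $1$ and $\delta$ only, and that of $D$ is obtained by exchanging $1$ and $\delta$.

So the exponent of $1-x_\alpha$ in $\det D$ is the rank of $B$ over $\kappa$. This is the dimension of the subspace $H\subset M_\kappa=M\otimes_\Lambda\kappa$ spanned by the $f_j$. Note that $H$ contains the image of $\Delta\operatorname{ch}V$ for every $V\in\mathcal C$.

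**Step 3: $H$ is an eigenspace.** The reflection $s=s_\alpha$ acts trivially on $\Lambda/(1-x_\alpha)$, so it acts $\kappa$-linearly on $M_\kappa$. Let $\mu=\mu_i$, and let $c\in\{0,\dots,p-1\}$ be the residue of $\langle\mu+\rho,\alpha^\vee\rangle$ modulo $p$. In $M_\kappa$ we have
$$s\,e^{\mu+\rho}=e^{\mu+\rho-c\alpha}.$$
So $s$ fixes this basis vector if $c=0$, and otherwise sends it to a multiple of a different basis vector. Hence the $(-1)$-eigenspace $(1-s)M_\kappa$ has dimension $m_\alpha$. It contains $H$ by (3), because $e^{p(s\nu-\nu)}$ is a power of $x_\alpha$.

Conversely, suppose $c\ne0$. Let $v$ be a highest weight vector of $Z(\mu)$, and let $0\neq y\in\mathfrak g_{-\alpha}$. By the usual $\mathfrak{sl}_2$ computation, $y^cv$ is killed by all positive root vectors. So $V=Z(\mu)/u\,y^cv$ has a basis of PBW monomials applied to $v$, with $y$ placed last and having exponent less than $c$. This gives
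$$\Delta\operatorname{ch}V=\bigl(e^{\mu+\rho}-e^{\mu+\rho-c\alpha}\bigr)\prod_{\beta>0,\ \beta\ne\alpha}(1-x_{-\beta}).$$
The product is nonzero in $\kappa$, so $(1-s)e^{\mu+\rho}\in H$. Therefore $H=(1-s)M_\kappa$ and $\dim H=m_\alpha$. ∎

## 5. Proof of Proposition 5

Suppose that $A$ has a Koszul grading with top degree $d$. We do not assume that the grading is $T$-stable. The radical $J$ is $T$-stable, so for $V\in\mathcal C$ the layers $\operatorname{gr}_lV=J^lV/J^{l+1}V$ lie in $\mathcal C$. Define the graded Cartan matrix $C(t)$ by
$$\sum_lt^l\operatorname{ch}\operatorname{gr}_lP_i=\sum_jC_{ij}(t)\operatorname{ch}L_j ,$$
and put $F(t)=\det C(t)\in\Lambda[t]$. Note that $F(0)=1$. A bar will denote the involution $e^\gamma\mapsto e^{-\gamma}$ of $\Lambda$.

**(a) The degree of $F$ is $nd$.** The entries of $C(t)$ have degree at most $d$. By Lemma 4, $\operatorname{gr}_dP_i$ is $L_i$ up to a shift of weights. So the coefficient of $t^d$ in $C(t)$ is an invertible diagonal matrix.

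**(b) We have $F(1)=\prod_{\alpha\in R}(1-x_\alpha)^{m_\alpha}$.** For $\gamma\in pY$ we have $[Z(\mu_j+\gamma):L_i]=[Z_j:L(\mu_i-\gamma)]$. So the reciprocity formula reads $\operatorname{ch}P_i=\sum_j\overline{D_{ji}}\operatorname{ch}Z_j$. Hence $C(1)=\overline D^{\,\mathrm T}D$, and Lemma 6 gives the claim.

**(c) In $\Lambda[t]$, the polynomial $F$ divides a power of**
$$\Pi(t)=(1-t^2)^r\prod_{\alpha\in R}(1-t^2x_\alpha).$$

This follows from the weight-graded form of the Hilbert series identity for Koszul algebras [BGS, §2.11], whose proof we recall. Let $Q^\bullet\to L_i$ be a minimal projective resolution in $\mathcal C$. Its differentials map $Q^m$ into $JQ^{m-1}$. So for each $l>0$ they induce a complex in $\mathcal C$:
$$0\to\operatorname{gr}_0Q^l\to\operatorname{gr}_1Q^{l-1}\to\dots\to\operatorname{gr}_lQ^0\to0.\tag{4}$$
By (F2), $Q^\bullet$ is also a minimal resolution over $A$. As a complex of $A$-modules, it is therefore isomorphic to the linear resolution of $L_i$. Such an isomorphism identifies (4) with the degree $l$ part of the linear resolution, so (4) is exact. Taking characters, we get
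$$\sum_{m,l\ge0}(-t)^m\,t^l\operatorname{ch}\operatorname{gr}_lQ^m=\operatorname{ch}L_i.\tag{5}$$

The multiplicity of $P(\mu_j+\gamma)$ in $Q^m$ is the dimension of the $(-\gamma)$-weight space of $\operatorname{Hom}_u(Q^m,L_j)=\operatorname{Ext}^m_u(L_i,L_j)$. So (5) says that $E(t)C(t)=I$, where
$$E_{ij}(t)=\sum_m(-t)^m\,\overline{\operatorname{ch}\operatorname{Ext}^m_u(L_i,L_j)}\in\Lambda[[t]].$$
By (F3) and the Hilbert–Serre theorem, the entries of $\Pi(t)E(t)$ are polynomials in $t$. Since $\det(\Pi E)\cdot F=\Pi^n$, this proves (c).

**Conclusion.** The ring $\Lambda[t]$ is a unique factorization domain. Each $1-t^2x_\alpha$ is prime in it: as $\alpha$ belongs to a basis of $Y$, the quotient is again a Laurent polynomial ring. By (c) and $F(0)=1$,
$$F(t)=(1-t)^b(1+t)^{b'}\prod_{\alpha\in R}(1-t^2x_\alpha)^{a_\alpha}$$
for some integers $b,b',a_\alpha\ge0$. Set $t=1$ and compare with (b):

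- $b=0$, because $F(1)\ne0$;
- $b'=0$, because the prime $2$ does not divide $F(1)$ in $\Lambda$;
- $a_\alpha+a_{-\alpha}=2m_\alpha$, by comparing the exponents of $1-x_\alpha$.

Using (a) and (1), we obtain
$$nd=\deg F=\sum_{\alpha\in R}2a_\alpha=\sum_{\alpha\in R}2m_\alpha=nN_\lambda .$$
So $d=N_\lambda$. This proves Proposition 5, and with it Theorems 2 and 1. ∎

**Examples.** For the principal block of $\mathrm{SL}_2$, write $x=x_\alpha$ and take $\mu_1=0$, $\mu_2=-\alpha$. Then
$$D=\begin{pmatrix}1&1\\x^{-1}&1\end{pmatrix},\qquad C(t)=\begin{pmatrix}1+t^2&t(1+x)\\t(1+x^{-1})&1+t^2\end{pmatrix}.$$
So $\det D=1-x^{-1}$ and $F(t)=(1-t^2x)(1-t^2x^{-1})$, of degree $4=2\cdot2$.

For a non-semisimple singular block of $\mathrm{SL}_3$ we have $n=3$ and $m_\alpha=1$ for all $\alpha$. Our argument gives $d=4$, and $F(t)$ becomes $(1-t^2)^6$ when the weights are forgotten. This agrees with the explicit computation of Towers [To, §3].
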